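\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\allowdisplaybreaks

\title[Strong Szeg\H o theorems of higher order]{Strong Szeg\H o theorems of higher order and a strong Killip--Simon theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove strong Szeg\H o theorems for measures outside the Szeg\H o class. For any positive integer $m$, the Verblunsky coefficients of $w\frac{d\theta}{2\pi}+d\mu_s$ obey
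\[
\sum n\bigl(|(\delta^m\alpha)_n|^2+|\alpha_n|^{2m+2}\bigr)<\infty
\]
if and only if $\mu_s$ is carried by $\theta=0$ and $(1-\cos\theta)^{m/2}\log w\in H^{1/2}_{00}(0,2\pi)$. There is a version for every nonnegative trigonometric polynomial. We also describe all spectral measures of Jacobi matrices with $\sum n((a_n-1)^2+b_n^2)<\infty$. The proofs identify the tail of a sum rule with an error of best approximation, which can be estimated locally.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\partial\mathbb D$ with infinite support and Verblunsky coefficients $\alpha=\{\alpha_n\}_{n=0}^\infty$. Write
\[
d\mu=w\,d\lambda+d\mu_s,\qquad d\lambda=\frac{d\theta}{2\pi}.
\]
Two classical theorems translate decay of $\alpha$ exactly into properties of $\mu$. Szeg\H o's theorem equates $\alpha\in\ell^2$ with $\log w\in L^1$. The strong Szeg\H o theorem, in the form due to Ibragimov and Golinskii--Ibragimov \cite{GI}, \cite[Theorem 6.1.1]{OPUC}, says that $\sum n|\alpha_n|^2<\infty$ if and only if $\mu_s=0$ and $\log w\in H^{1/2}$. In that case
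\begin{equation}\label{1.1}
-\sum_{n=0}^\infty(n+1)\log(1-|\alpha_n|^2)=\sum_{k=1}^\infty k\,|\widehat{\log w}(k)|^2 .
\end{equation}

Much work has gone into extending the first theorem to slower decay. Killip--Simon \cite{KS} found its counterpart for Hilbert--Schmidt perturbations of the free Jacobi matrix. With $S$ the left shift and $\delta=S-1$, Simon \cite[Section 2.8]{OPUC} conjectured that $(1-\cos\theta)^m\log w\in L^1$ exactly when $\delta^m\alpha\in\ell^2$ and $\alpha\in\ell^{2m+2}$. Partial results were obtained in \cite{SZ,GZ,BSZ}, and Lukic \cite{L16} proved the equivalence for all $m$ assuming $\delta\alpha\in\ell^2$. Sufficiency in general is due to Yan \cite{Y18}, and necessity is the subject of Piao's preprint \cite{Piao}. For several critical points, Simon's conjecture fails \cite{L13}, and Yan \cite{Y26} has given a counterexample to its modification.

Those theorems do not see the singular part of $\mu$ or the regularity of $w$. Our purpose is to extend the second theorem, which sees both. For a finite nonempty set $\cC\subset\partial\mathbb D$, let $r(\theta)$ be the arc distance from $e^{i\theta}$ to $\cC$, and let
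\[
H^{1/2}_\cC=\Bigl\{G\in H^{1/2}(\partial\mathbb D):\int\frac{|G|^2}{r}\,d\lambda<\infty\Bigr\}.
\]
This is the Lions--Magenes space $H^{1/2}_{00}$ of $\partial\mathbb D\setminus\cC$.

\begin{thm}\label{T1.1}
For any $m\in\mathbb N$, the condition
\begin{equation}\label{1.2}
\sum_{n=0}^\infty n\bigl(|(\delta^m\alpha)_n|^2+|\alpha_n|^{2m+2}\bigr)<\infty
\end{equation}
holds if and only if $\supp\mu_s\subset\{1\}$ and $(1-\cos\theta)^{m/2}\log w\in H^{1/2}_{\{1\}}$.
\end{thm}

\begin{remark}
The sequence $\alpha_n=(n+2)^{-a}$ obeys \eqref{1.2} when $a>1/(m+1)$, so arbitrarily slow power decay is covered. The integral condition in $H^{1/2}_{\{1\}}$ cannot be omitted, as $w=c\exp(-(1-\cos\theta)^{-m/2})$ shows.
\end{remark}

To allow any configuration of critical points, let $v\not\equiv0$ be a nonnegative trigonometric polynomial of degree $d$ with zero set $\cC\ne\emptyset$. Let $\cT_n$ be the cone of nonnegative trigonometric polynomials of degree at most $n$, and put
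\[
M_n=\min_{t\in\cT_n}\Bigl(\int t\,d\mu-\int v\log t\,d\lambda\Bigr).
\]
This depends only on $\alpha_0,\dots,\alpha_{n-1}$. We can therefore define a nonnegative function on $\mathbb D^{d+1}$ by
\[
e_v(\alpha_0,\dots,\alpha_d)=M_d-M_{d+1}.
\]
For $v=1$ the same recipe gives $-\log(1-|\alpha_0|^2)$.

\begin{thm}\label{T1.2}
The condition $\sum_n n\,e_v(\alpha_n,\dots,\alpha_{n+d})<\infty$ is equivalent to
\begin{equation}\label{1.3}
\supp\mu_s\subset\cC\quad\text{and}\quad\sqrt v\,\log w\in H^{1/2}_\cC .
\end{equation}
If $v=|P(e^{-i\theta})|^2$, where the zeros of the polynomial $P$ are simple and unimodular, both are equivalent to $\sum_n n(|(P(S)\alpha)_n|^2+|\alpha_n|^4)<\infty$.
\end{thm}

For several critical points of higher order we do not give a closed formula for $e_v$.

Our last main result stands to the Killip--Simon theorem as the strong Szeg\H o theorem stands to Szeg\H o's. Let $J$ be a bounded Jacobi matrix with parameters $\{a_n,b_n\}_{n=1}^\infty$ and spectral measure $d\gamma=f\,dx+d\gamma_s$.

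\begin{thm}\label{T1.3}
The condition
\begin{equation}\label{1.4}
\sum_{n=1}^\infty n\bigl((a_n-1)^2+b_n^2\bigr)<\infty
\end{equation}
holds if and only if all of the following hold.
\begin{enumerate}[(i)]
\item The essential spectrum of $J$ is $[-2,2]$, and $\gamma_s((-2,2))=0$.
\item $|\sin\theta|\log f(2\cos\theta)\in H^{1/2}_{\{1,-1\}}$.
\item Let $E_j$ be the eigenvalues outside $[-2,2]$, ordered so that $\kappa_j=(|E_j|-2)^{1/2}$ is nonincreasing, and let $\gamma_j=\gamma(\{E_j\})$. Then
\[
\sum_j\kappa_j^2\Bigl(j+\log\frac1{\gamma_j}+\sum_{i\ne j}\log^+\frac{\kappa_j^2}{|E_i-E_j|}\Bigr)<\infty .
\]
\end{enumerate}
\end{thm}

The masses and spacings in (iii) have no counterpart in \cite{KS}. They record how far from the origin the bound states live. The closest earlier equivalence is Ryckman's strong Szeg\H o theorem for Jacobi matrices \cite{Ry}. It concerns the smaller class in which the tails of $\sum b_n$ and $\sum(a_n^2-1)$ are square-summable with weight $n$; there the Szeg\H o condition holds and the number of eigenvalues is finite. Denisov--Kupin \cite{DK} used weighted $L^2$ conditions on a potential to restrict the singular spectrum.

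The usual sum rules integrate $\log w$ against a polynomial, whereas \eqref{1.3} is quadratic in $\log w$. We do not look for an analog of \eqref{1.1}. We estimate the tails of the ordinary sum rule instead. With $\Phi(x)=x-1-\log x$, define for $t,u\ge0$
\[
D_\mu(t,u)=\int u\,\Phi(tw/u)\,d\lambda+\int t\,d\mu_s\in[0,\infty],
\]
where the first integrand is $tw$ if $u=0$. This is convex and homogeneous, hence subadditive, in the pair $(t,u)$. Also,
\begin{equation}\label{1.5}
D_\mu(t',u)\le D_\mu(t,u)+\int(t'-t)\,d\mu\qquad\text{if }t'\ge t .
\end{equation}
The error of best approximation is
\[
\Delta_n=\min_{t\in\cT_n}D_\mu(t,v)=M_n-\int v\Bigl(1+\log\frac wv\Bigr)d\lambda .
\]

\begin{thm}\label{T1.4}
For $n\ge d$, $\Delta_n=\sum_{k\ge n-d}e_v(\alpha_k,\dots,\alpha_{k+d})$.
\end{thm}

\begin{thm}\label{T1.5}
$\sum_n\Delta_n<\infty$ if and only if \eqref{1.3} holds.
\end{thm}

\begin{thm}\label{T1.6}
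Let $v=|P(e^{-i\theta})|^2$, where either $P=(z-1)^m$, or $P$ has simple unimodular zeros and $m=1$. Put $\cE_n=|(P(S)\alpha)_n|^2+|\alpha_n|^{2m+2}$. For $0\le\tau<2m+1$,
\[
\sum_n(n+1)^\tau e_v(\alpha_n,\dots,\alpha_{n+d})<\infty\iff\sum_n(n+1)^\tau\cE_n<\infty .
\]
\end{thm}

\begin{proof}[Proof of Theorems~\ref{T1.1} and \ref{T1.2}]
The $\Delta_n$ are either all finite or all infinite. By Theorem~\ref{T1.4}, $\sum_{n\ge d}\Delta_n=\sum_k(k+1)e_v(\alpha_k,\dots,\alpha_{k+d})$. Apply Theorem~\ref{T1.5}, and Theorem~\ref{T1.6} with $\tau=1$.
\end{proof}

The case $\tau=0$ of Theorem~\ref{T1.6} amounts to the unweighted problem discussed above, and we claim no priority for it. The duality behind Theorem~\ref{T1.4} is that of the rational covariance extension problem \cite{BGL}. The use of Gagliardo--Nirenberg inequalities and polynomial symbols for sum rules comes from \cite{BSZ,Y18}. We determine the symbols by test sequences, in the spirit of \cite{L16}.

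Sections~\ref{S2}--\ref{S4} prove Theorems~\ref{T1.4}--\ref{T1.6}, and Section~\ref{S5} proves Theorem~\ref{T1.3}. A number is \emph{dyadic} if it is an integer power of $2$. Implied constants may depend on $v$ and on the measure, but not on the scale or arc under consideration.

\section{Proof of Theorem~\ref{T1.4}}\label{S2}

\begin{lemma}\label{L2.1}
The minimum $M_n$ is attained at some $t_n$ with $\int t_n\,d\mu=\int v\,d\lambda$. Moreover,
\[
M_n=\max_\nu\int v\Bigl(1+\log\frac{\nu'}v\Bigr)d\lambda ,
\]
where $\nu$ ranges over positive measures with the same moments as $\mu$ up to order $n$, and $\nu'$ is the density of the a.c.\ part.
\end{lemma}

\begin{proof}
The functional is lower semicontinuous, and it is coercive because $\mu$ has infinite support. So there is a minimizer $t_n$. For admissible $\nu$ and $t\in\cT_n$, the inequality $D_\nu(t,v)\ge0$ shows that $M_n$ is at least the right-hand side.

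Varying $t_n$ in the direction $s\in\cT_n$ gives $\int s\,d\mu-\int vs/t_n\,d\lambda\ge0$, and scaling gives equality for $s=t_n$. This nonnegative functional of $s$ is represented by a positive measure $\sigma$. Since $\int t_n\,d\sigma=0$, the support of $\sigma$ is finite. Thus $(v/t_n)\,d\lambda+d\sigma$ is admissible and gives equality.
\end{proof}

Let $f_k$ be the Schur function with Schur parameters $\alpha_k,\alpha_{k+1},\dots$. Almost everywhere on the circle \cite[Section 1.3]{OPUC},
\[
w=\frac{1-|f_0|^2}{|1-zf_0|^2},\qquad
1-|f_0|^2=\frac{(1-|\alpha_0|^2)(1-|f_1|^2)}{|1+\bar\alpha_0zf_1|^2}.
\]
The functions $\log(1-zf_0)$ and $\log(1+\bar\alpha_0zf_1)$ belong to $H^2$. Integration against $v$ involves only their Taylor coefficients of order at most $d$. So, with $Z(f)=-\int v\log(1-|f|^2)\,d\lambda$,
\begin{align}
-\int v\log w\,d\lambda&=Z(f_0)+B(\alpha_0,\dots,\alpha_{d-1}),\label{2.1}\\
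Z(f_0)&=g(\alpha_0,\dots,\alpha_d)+Z(f_1).\label{2.2}
\end{align}
Here $B$ and $g+\hat v(0)\log(1-|\alpha_0|^2)$ are polynomials in the $\alpha_j,\bar\alpha_j$. The function $g$ vanishes when $\alpha_0=0$ and is invariant under a common rotation of its arguments.

\begin{proof}[Proof of Theorem~\ref{T1.4}]
Let $H_n(\alpha_0,\dots,\alpha_{n-1})$ be the infimum of $Z(f)$ over Schur functions with these first $n$ parameters. For $n\ge d$, Lemma~\ref{L2.1} and \eqref{2.1} show that $M_n+H_n$ is independent of $n$. By \eqref{2.2},
\begin{equation}\label{2.3}
H_{n+1}(\alpha_0,\dots,\alpha_n)=g(\alpha_0,\dots,\alpha_d)+H_n(\alpha_1,\dots,\alpha_n),\qquad n\ge d.
\end{equation}
Hence, for $n>d$, the difference $H_{n+1}-H_n$ is unchanged if we delete $\alpha_0$ and lower $n$ by one. Repeating this gives
\[
\Delta_n-\Delta_{n+1}=M_n-M_{n+1}=e_v(\alpha_{n-d},\dots,\alpha_n)
\]
when the $\Delta_n$ are finite; the second equality always holds. The maximizers in Lemma~\ref{L2.1} converge weakly to $\mu$, and $\nu\mapsto\int v\log\nu'\,d\lambda$ is weakly upper semicontinuous \cite[Section 2.3]{OPUC}. Thus $M_n$ decreases to $\int v(1+\log(w/v))\,d\lambda\in[-\infty,\infty)$. Summation completes the proof.
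\end{proof}

For finitely supported $\beta:\mathbb Z\to\mathbb D$, let $f_\beta$ have Schur parameters $\beta_k$, starting anywhere to the left of the support. On the circle $|f_\beta|$ does not depend on the starting point, and we write $Z(\beta)=Z(f_\beta)$. By \eqref{2.3} with $n=d$, the functions $e_v$ and $g$ differ by a telescoping term, so
\begin{equation}\label{2.4}
Z(\beta)=\sum_{k\in\mathbb Z}g(\beta_k,\dots,\beta_{k+d})=\sum_{k\in\mathbb Z}e_v(\beta_k,\dots,\beta_{k+d}).
\end{equation}

\section{Proof of Theorem~\ref{T1.5}}\label{S3}

We will apply the classical theorem to auxiliary measures, one for each arc of a Whitney cover. For a finite measure $\nu$ with infinite support and $\log\nu'\in L^1$, Szeg\H o's theorem gives
\[
\varepsilon_N(\nu):=\min_{t\in\cT_N}D_\nu(t,1)=-\sum_{k\ge N}\log(1-|\alpha_k(\nu)|^2).
\]
The minimum is attained at $|\varphi_N|^2$, where $\varphi_N$ is the orthonormal polynomial. Thus $\sum_{N\ge0}\varepsilon_N(\nu)$ is the left side of \eqref{1.1}.

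Fix a small $c_0>0$. Cover $\partial\mathbb D\setminus\cC$ by arcs $I$ with center $\theta_I$ and half-length $\xi_I=c_0r(\theta_I)$, so that the concentric arcs $20I$ have bounded overlap and $|v(z)|\asymp v_I:=v(\theta_I)$ on the complex disk $|z-\theta_I|\le20\xi_I$. Note that $v_I\lesssim\xi_I^2$ and $\sum\xi_I<\infty$. Let $\chi_I$ be a subordinate partition of unity, with $\supp\chi_I\subset2I$ and $|\chi_I^{(k)}|\lesssim\xi_I^{-k}$ for $k\le 15$. For an arc $K$, put
\[
\cN(L;K)=\iint_{K\times K}\frac{|L(\theta)-L(\theta')|^2}{|\theta-\theta'|^2}\,d\theta\,d\theta'+\Bigl(\frac1{|K|}\int_K|L|\,d\theta\Bigr)^2 .
\]

\begin{lemma}\label{L3.1}
For any fixed $c\in[2,20]$, $\sqrt v\,L\in H^{1/2}_\cC$ if and only if $\sum_Iv_I\cN(L;cI)<\infty$.
\end{lemma}

\begin{proof}
The double integral bounds the variance of $L$ on $K$. So the last term in $\cN$ can be replaced by the mean of $L^2$, up to constants. With $G=\sqrt v\,L$, it follows that $v_I\cN(L;cI)\asymp\cN(G;cI)$. The means of $G^2$ add up to a quantity comparable with $\int G^2/r$. The squares $cI\times cI$ have bounded overlap and cover a region $|\theta-\theta'|\le c_1\max(r(\theta),r(\theta'))$. The part of the Douglas integral of $G$ outside that region is at most $C\int G^2/r$.
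\end{proof}

The last part of the next lemma is needed only in Section~\ref{S5}.

\begin{lemma}\label{L3.2}
Let $I$ be any arc of half-length $\xi\le1/100$, and let $\nu$ be a measure of mass at most $1$ which equals $e^Ld\lambda$ on $10I$. Let $u\ge0$ be supported in $2I$, with $|u^{(k)}|\lesssim\xi^{-k}$ for $k\le15$. There are $t_n\in\cT_n$, with $t_n=\xi$ for $n\le\xi^{-3/2}$, such that
\[
\sum_{n=0}^\infty D_\nu(t_n,u)\lesssim\cN(L;10I)+\xi^{-1}.
\]
If $10I$ and $\supp\nu$ lie in $0\le\theta\le\pi$, the same holds with $t_n$ replaced by $T_n(\cos\theta)$, where $T_n$ is a polynomial of degree at most $2n$ that is nonnegative on $\mathbb R$. The constants do not depend on $\nu$.
\end{lemma}

\begin{proof}
Let $A$ be the mean of $|L|$ on $10I$, and let $n_0=2(\xi^{-3/2}+A/\xi)$. Directly from the definition,
\begin{equation}\label{3.1}
D_\nu(\xi,u)\lesssim\xi\bigl(\log(1/\xi)+A\bigr).
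\end{equation}
We take $t_n=\xi$ for $n\le n_0$. These terms contribute $O(\xi^{-1}+A^2)$.

Choose standard cutoffs $\chi_1\le\chi_2$, with $\chi_1=1$ on $2I$ and supported in $3I$, and $\chi_2=1$ on $5I$ and supported in $6I$. Put
\[
\tilde L=\chi_1L+(\chi_2-\chi_1)\max(L,0),\qquad d\tilde\nu=e^{\tilde L}d\lambda .
\]
Then $\tilde L=L$ on $2I$, $\tilde L\ge L$ on $5I$, and $\tilde L\ge-|L|\mathbf 1_{3I}$ everywhere. By \eqref{1.1}, $\sum_k\varepsilon_k(\tilde\nu)\lesssim\cN(L;10I)$.

Let $n>n_0$ and $k=\lfloor n/2\rfloor$, and let $\varphi_k$ be orthonormal for $\tilde\nu$. Clearly $\int_{5I}|\varphi_k|^2d\nu\le1$. We claim that
\begin{equation}\label{3.2}
|\varphi_k(\zeta)|^2\lesssim n,\qquad\zeta\in\partial\mathbb D\setminus5I .
\end{equation}
Put $\rho=1-1/n$. The reversed polynomial $\varphi_k^*$ has no zeros in $\overline{\mathbb D}$, so $|\varphi_k(\zeta)|^2\le\rho^{-k}|\varphi_k^*(\rho\zeta)|^2$. If $\mathcal P$ denotes the Poisson integral at $\rho\zeta$, Jensen's inequality gives
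\[
\log|\varphi_k^*(\rho\zeta)|^2+\mathcal P[\tilde L]\le\log\mathcal P[|\varphi_k|^2e^{\tilde L}]\le\log(2n).
\]
Since $\mathcal P[\tilde L]\ge-CA/(n\xi)\ge-C$, this proves \eqref{3.2}.

By Jackson's theorem there is $q\in\cT_k$ with $0\le q-u\lesssim(k\xi)^{-15}\lesssim n^{-5}$. Set $t_n=q|\varphi_k|^2$. By \eqref{1.5} and \eqref{3.2},
\[
D_\nu(t_n,u)\le\int u\,\Phi(|\varphi_k|^2e^{\tilde L})\,d\lambda+Cn^{-5}\int|\varphi_k|^2d\nu\lesssim\varepsilon_k(\tilde\nu)+n^{-4}.
\]
Summing proves the first assertion.

For the second, let $n>n_0$. We have $\int t_n\,d\nu\lesssim1$, and $t_n\le C_1n^{-4}$ outside $5I$. Write $t_n=|G(\theta)|^2$, with $G$ a polynomial in $e^{i\theta}$ of degree at most $n$. Then $G(\theta)+G(-\theta)=p(\cos\theta)$ for a complex polynomial $p$ of degree at most $n$. For real $x$ define
\[
T_n(x)=(1+n^{-2})|p(x)|^2+(1+n^2)C_1n^{-4}.
\]
On $[0,\pi]$ we have $|G(-\theta)|^2\le C_1n^{-4}$, and so $t_n\le T_n(\cos\theta)\le t_n+Cn^{-2}(t_n+1)$. By \eqref{1.5}, the replacement costs $O(n^{-2})$.
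\end{proof}

\begin{proof}[Proof that \eqref{1.3} implies $\sum\Delta_n<\infty$]
Apply Lemma~\ref{L3.2} to $\mu$ and $u=v\chi_I/v_I$, obtaining $t_{n,I}$. For fixed $n$, all but finitely many of these are the constants $\xi_I$. Hence $\sum_Iv_It_{n,I}\in\cT_n$. By subadditivity and Lemma~\ref{L3.1},
\[
\sum_n\Delta_n\lesssim\sum_Iv_I\bigl(\cN(\log w;10I)+\xi_I^{-1}\bigr)<\infty.\qedhere
\]
\end{proof}

For the converse we need to match spatial and spectral scales.

\begin{lemma}\label{L3.3}
Let $p\ge2$. Any nonnegative summable sequence indexed by dyadic $n\ge1$ has a positive summable majorant $s_n$ with $\frac12\le s_{2n}/s_n\le2$. For dyadic $\eta\le1$, let $n(\eta)$ be the least dyadic $n\ge1$ with $n^2\eta^{2p}\ge s_n$. Then $\sum_\eta(n(\eta)\eta^p)^2<\infty$.
\end{lemma}

\begin{proof}
Add $1$ to the first term and convolve with $2^{-|j|}$ in the variable $\log_2n$. The quotient $n^2/s_n$ grows by a factor in $[2,8]$ at each step. For the small $\eta$ that have $n=n(\eta)>1$, this gives $s_n\le n^2\eta^{2p}<8s_n$. Since $2^{2p}>8$, no such $n$ occurs twice.
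\end{proof}

Assume now that $\sum\Delta_n<\infty$, and write $L=\log w$. Then $vL\in L^1$, so $\alpha_n\to0$ by Rakhmanov's theorem \cite[Chapter 9]{OPUC}. For dyadic $n$, let $t_n$ be the minimizer from Lemma~\ref{L2.1}, and define the positive measures
\[
d\sigma_n=v\,\Phi(t_nw/v)\,d\lambda+t_n\,d\mu_s,\qquad\sigma=\sum_{n\text{ dyadic}}n\sigma_n .
\]
The mass of $\sigma_n$ is $\Delta_n$, which is nonincreasing. Thus $\sigma$ is finite.

\begin{lemma}\label{L3.4}
There are numbers $R_I\ge\log(1/\xi_I)$ with $\sum v_IR_I^2<\infty$ such that $\int_{3I}|L|\lesssim\xi_IR_I$ and, for all dyadic $n$,
\[
|t_n(z)/v(z)|\le\exp\bigl(C(R_I+n\xi_I)\bigr),\qquad|z-\theta_I|\le20\xi_I .
\]
\end{lemma}

\begin{proof}
Since $\sup|\alpha_k|<1$, the Szeg\H o recursion gives $|\varphi_k|\le C^k$ on the circle. Together with $\int t_n\,d\mu\lesssim1$, this yields $|t_n(z)|\le e^{Cn+n|\operatorname{Im}z|}$. Any finite set of arcs is therefore harmless. We may work near one critical point, say $\theta=0$, where $v\asymp\theta^{2m}$ for $|\theta|\le\eta_0$ with a small dyadic $\eta_0$. For dyadic $\eta<\eta_0$ put
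\[
B(\eta)=\frac1\eta\int_{\eta\le|\theta|\le2\eta}\max(-L,0)\,d\theta,\qquad
R(\eta)=\log\frac1\eta+\sum_{\eta\le\eta'<\eta_0}\frac\eta{\eta'}B(\eta').
\]

We first show that
\begin{equation}\label{3.3}
\log|t_n(z)|\le C(R(\eta)+n\eta),\qquad|z|\le\eta/2 .
\end{equation}
Slit the plane along the real rays $|x|\ge\rho$, where $\rho\in[\eta,2\eta]$. The function $\log|t_n(z)|-n\operatorname{Re}\sqrt{\rho^2-z^2}$ is subharmonic and bounded above there, because $\operatorname{Re}\sqrt{\rho^2-z^2}\ge|\operatorname{Im}z|$. Harmonic measure from $|z|\le\rho/2$ has density at most $C\rho/(|x|\sqrt{x^2-\rho^2})$. Apply the maximum principle and average over $\rho$ to get
\[
\log|t_n(z)|\le Cn\eta+C\eta\int_{|x|\ge\eta}\log^+t_n(x)\,\frac{dx}{x^2}.
\]
The region $|x|\ge\eta_0$ contributes $O(n\eta)$. Elsewhere use $\log^+t_n\le\max(-L,0)+\log^+(t_nw)$. By Jensen's inequality, the mean of $\log^+(t_nw)$ on each dyadic annulus is $O(\log(1/\eta))$. This proves \eqref{3.3}.

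Next, $-L\le\log t_n-\log v+\Phi(t_nw/v)+1$. For dyadic $K\ge4$, integrate this over $\eta/K\le|\theta|\le2\eta/K$ and use \eqref{3.3}:
\[
B(\eta/K)\le CR(\eta)+C_K\bigl(\log(1/\eta)+n\eta+\eta^{-2m-1}\Delta_n\bigr),
\]
with $C$ independent of $K$. Choose $n=n(\eta)$ from Lemma~\ref{L3.3}, applied to $n\Delta_n$ with $p=m+1$. Then $\eta^{-m-1}\Delta_n\le n\eta^{m+1}$. Thus $b(\eta)=\eta^mB(\eta)$ obeys
\[
K^mb(\eta/K)\le C\sum_{\eta'\ge\eta}(\eta/\eta')^{m+1}b(\eta')+C_Ky(\eta),\qquad y\in\ell^2 .
\]
Take $\ell^2$ norms over $\eta\ge\eta_1$. For $K$ large the first term on the right is absorbed, uniformly in $\eta_1$. Hence $b\in\ell^2$, and so $\sum\eta^{2m}R(\eta)^2<\infty$.

Let $R_I$ be a large constant times $R(\eta)$, where $\eta$ is the largest dyadic number not exceeding $r(\theta_I)/2$. Since $R(2\eta)\lesssim R(\eta)$, \eqref{3.3} gives the bound on $t_n/v$. The mean of $\log^+w$ on $3I$ is $O(\log(1/\xi_I))$ by Jensen's inequality, which gives the bound on $\int_{3I}|L|$.
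\end{proof}

\begin{proof}[Proof that $\sum\Delta_n<\infty$ implies \eqref{1.3}]
Fix $I$ and write $\xi=\xi_I$. For $\rho\in[2\xi,3\xi]$, let $\omega(x)=2(\rho^2-(x-\theta_I)^2)^{-1/2}$ on $|x-\theta_I|<\rho$, and let $\omega=0$ elsewhere. The average of $\omega(x)$ over $\rho$ is $O(1/\xi)$. We can therefore choose $\rho$ so that
\[
\int\omega\,d\pi\lesssim\xi^{-1}\pi(3I)\qquad\text{for each of }\pi=\mu,\ \sigma,\ |L|\,d\lambda .
\]
Let $\nu$ be the even lift of $\omega\,d\mu$ to a circle under $x=\theta_I+\rho\cos\phi$. It has mass $O(1/\xi)$ and density $\nu'(\phi)=w(\theta_I+\rho\cos\phi)$. Taking a constant $t$ shows that $\varepsilon_N(\nu)\le\varepsilon_0(\nu)\lesssim R_I$.

Let $C_2$ be large and $N\ge2C_2R_I$. Choose a dyadic $n\ge1$ with $N/(4C_2)<n\xi\le N/(2C_2)$. By Lemma~\ref{L3.4}, the Taylor polynomial of degree $N$ of $t_n/v$ at $\theta_I$ approximates it within $e^{-N}$ on $3I$. Add $e^{-N}$ to this polynomial and regard it as an element of $\cT_N$ in the variable $\phi$. By \eqref{1.5},
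\[
\varepsilon_N(\nu)\lesssim v_I^{-1}\int\omega\,d\sigma_n+e^{-N}/\xi .
\]
The last term is at most $e^{-N/2}$, and each $n$ is used for $O(n\xi)$ values of $N$. Consequently,
\[
\sum_{N\ge0}\varepsilon_N(\nu)\lesssim R_I^2+\sigma(3I)/v_I .
\]
By the strong Szeg\H o theorem, $\nu$ is absolutely continuous, and the Douglas integral of $\log\nu'$ obeys the same bound. For $\phi,\phi'\in(0,\pi)$,
\[
\frac{\sin\phi\sin\phi'}{(\cos\phi-\cos\phi')^2}\le\frac1{|e^{i\phi}-e^{i\phi'}|^2}.
\]
Thus $\mu_s(I)=0$ and $\cN(L;2I)\lesssim R_I^2+\sigma(3I)/v_I$. Multiply by $v_I$, sum over $I$, and apply Lemma~\ref{L3.1}.
\end{proof}

\section{Proof of Theorem~\ref{T1.6}}\label{S4}

Let $\beta:\mathbb Z\to\mathbb D$ be finitely supported, with $\|\beta\|_\infty\le1/2$. Write
\[
X=\|\beta\|_{2m+2}^{2m+2},\qquad Y=\|P(S)\beta\|_2^2,\qquad Z=Z(\beta).
\]
We first prove that $Z\asymp X+Y$, and then localize in $n$. For an integer interval $K$, let $X_K$ and $Y_K$ be the parts of these sums over $K$, and let $\|\beta\|_K$ be the $\ell^2$ norm on $K$.

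\begin{lemma}\label{L4.1}
If $K$ has $\ell$ points, then
\begin{equation}\label{4.1}
\max_K|\beta|^2\lesssim\ell^{-1}\|\beta\|_K^2+\ell^{2m-1}Y_K .
\end{equation}
If $\chi$ is supported in $K$ and $|\delta^j\chi|\lesssim\ell^{-j}$ for $j\le m$, and $K'$ is $K$ enlarged by $d$ on both sides, then
\begin{equation}\label{4.2}
\|P(S)(\chi\beta)\|_2^2\lesssim X_{K'}+Y_{K'}+\ell^{-2m-1}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\ell$ large. On $K$, write $\beta=\beta'+\beta''$, where $P(S)\beta'=0$ and $\beta''$ vanishes at the first $d$ points. Solving the recurrence gives $|\beta''|^2\lesssim\ell^{2m-1}Y_K$. The sequence $\beta'$ is a polynomial of degree less than $m$, or a combination of $d$ unimodular exponentials. In both cases $\max_K|\beta'|^2\lesssim\ell^{-1}\|\beta'\|_K^2$. This proves \eqref{4.1}.

For $P(S)=\delta^m$, the same splitting on $K'$ and Markov's inequality bound the $\ell^2$ norm of $\delta^j\beta$ there by $C\ell^{-j}\|\beta\|_{K'}+C\ell^{m-j}Y_{K'}^{1/2}$. The Leibniz rule then bounds the left side of \eqref{4.2} by $CY_{K'}+C\ell^{-2m}\|\beta\|_{K'}^2$. For simple zeros this bound follows from $[P(S),\chi]=O(1/\ell)$. Finally, $\ell^{-2m}|\beta_k|^2\le|\beta_k|^{2m+2}+\ell^{-2m-2}$.
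\end{proof}

\begin{lemma}\label{L4.2}
$|Z-Y|\le Y/2+CX$.
\end{lemma}

\begin{proof}
By \eqref{2.4}, $Z=Z_1+\dots+Z_m+O(X)$. Here $Z_k$ is the sum of the translates of a polynomial of degree $k$ in $\beta$ and degree $k$ in $\bar\beta$. To first order, $|f_\beta|=|\sum\beta_nz^n|$, so $Z_1=Y$. This settles $m=1$. Assume that $P=(z-1)^m$ and $2\le k\le m$.

Consider the test sequences $\beta_n=\epsilon q(\epsilon n)$, with $q\in C_c^\infty(\mathbb R;\mathbb C)$. We claim that $Z=O(\epsilon^{2m+1})$. Up to a power of $z$, the Schur algorithm gives $f_\beta=\mathsf b/\mathsf a$, where $(\mathsf b,\mathsf a)^T$ is the second column of the ordered product of the matrices
\[
\begin{pmatrix}1&\beta_nz^n\\ \bar\beta_nz^{-n}&1\end{pmatrix}.
\]
Since $|\mathsf a|^2-|\mathsf b|^2=\prod(1-|\beta_n|^2)\to1$, we have $-\log(1-|f_\beta|^2)\lesssim|\mathsf b|^2$. As a function of $\beta\in\ell^1$, $\mathsf b$ has derivatives of all orders that are bounded on bounded sets, uniformly in $|z|=1$. Replace $\beta_n$ by $\epsilon q(\epsilon(n+s))$. The $j$-th derivative of $\mathsf b$ in $s$ is $O(\epsilon^j)$, while $s\mapsto s+1$ multiplies $\mathsf b$ by $z^{-1}$. Taking $j$-th differences gives $|1-z|^j|\mathsf b|\lesssim\epsilon^j$. The cases $j=0$ and $j=m+1$ prove the claim.

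Apply the claim to $m$ distinct positive multiples of $q$. It follows that each $Z_k$ is $O(\epsilon^{2m+1})$ on test sequences. By polarization, the same is true of the associated $2k$-linear form, with independent test functions $q_1,\dots,q_{2k}$. This form can be written as
\[
\sum_nu^1_n\,\bigl[Q(S_2,\dots,S_{2k})\,u^2\cdots u^{2k}\bigr]_n ,
\]
where $Q$ is a Laurent polynomial and $S_i$ shifts the $i$-th factor. Let $Q_p$, of degree $p$, be the lowest nonzero homogeneous term of $Q$ at $(1,\dots,1)$. On test sequences the form is
\[
\epsilon^{2k-1+p}\Bigl(\int q_1\,Q_p(\partial_2,\dots,\partial_{2k})\,q_2\cdots q_{2k}\,dx+o(1)\Bigr).
\]
The integral can be made nonzero by taking $q_2,\dots,q_{2k}$ exponential on $\supp q_1$. Hence $Q$ vanishes to order at least $p_0=2m+2-2k$.

Therefore $Z_k$ is a finite linear combination of sums of products of $2k$ shifted factors $\delta^{j_i}\beta$ or $\delta^{j_i}\bar\beta$, with $\sum j_i=p_0\le2m-2$. Summation by parts makes every $j_i\le m$. With $p_j=(2m+2)/(j+1)$, the discrete Gagliardo--Nirenberg inequality \cite{BSZ} states that
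\[
\|\delta^j\beta\|_{p_j}\lesssim\|\beta\|_{2m+2}^{1-j/m}\|\delta^m\beta\|_2^{j/m},\qquad 0\le j\le m.
\]
Since $\sum_i(j_i+1)=2m+2$, H\"older's inequality gives $|Z_k|\lesssim X^{1-a}Y^{a}$ with $a=(m+1-k)/m<1$. Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{L4.3}
$X\lesssim Z+(ZY)^{1/2}$.
\end{lemma}

\begin{proof}
Translate so that $\beta\ne0$ is supported in $[0,\infty)$. Call a dyadic interval $K\subset[0,\infty)$ \emph{heavy} if $|K|\,\|\beta\|_K^2\ge36$. Let $c_\beta=-\log(1-|f_\beta|^2)$ on the circle. By \eqref{2.2} with $v=1$,
\[
\int c_\beta\,d\lambda=-\sum_n\log(1-|\beta_n|^2).
\]
The hyperbolic distance $\varrho_\beta=\artanh|f_\beta|$ satisfies $2\varrho_\beta-\log4\le c_\beta\le2\varrho_\beta$. On the circle each step of the Schur algorithm is an isometry of $\mathbb D$. So $\varrho_\beta$ is subadditive when $\beta$ is cut into consecutive blocks.

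Fix a dyadic $\ell\ge1$, and suppose that there are $h\ge1$ heavy intervals of length $\ell$. Cut them into single sites, and keep each of the at most $2h$ complementary intervals as one block $\beta^{(i)}$. Since $\artanh x\le1.1x$ for $0\le x\le1/2$,
\[
c_\beta\le\sum_ic_{\beta^{(i)}}+\sum_{K\text{ heavy},\,|K|=\ell}\bigl(2.2\,\ell^{1/2}\|\beta\|_K+2.8\bigr).
\]
Integrate this over the set $G_\ell=\{r(\theta)\le\pi/(\ell\,\#\cC)\}$, for which $\lambda(G_\ell)\le1/\ell$. Bound the integral of each $c_{\beta^{(i)}}$ by its integral over the whole circle, and subtract from $\int c_\beta\,d\lambda$. As $x-2.2\sqrt x-2.8\ge x/2$ for $x\ge36$, we obtain
\[
\int_{\partial\mathbb D\setminus G_\ell}c_\beta\,d\lambda\ge\frac12\sum_{K\text{ heavy},\,|K|=\ell}\|\beta\|_K^2\ge\frac{18h}{\ell}.
\]
Multiply by $\ell^{-2m}$ and sum over $\ell$. Since $r^{2m}\lesssim v$, this gives $\sum_{K\text{ heavy}}|K|^{-2m-1}\lesssim Z$.

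The maximal non-heavy dyadic intervals partition $[0,\infty)$, and their parents are heavy. So $\sum|K|^{-2m-1}\lesssim Z$ over these intervals too. Let $K$ be one of them, and let $\ell=|K|$. Apply \eqref{4.1} on subintervals of length about $\min(\ell,(\ell Y_K)^{-1/2m})$; if this number is less than $1$, use $\max_K|\beta|\le\|\beta\|_K$ instead. The result is $\max_K|\beta|^2\lesssim\ell^{-2}+\ell^{-1}(\ell Y_K)^{1/2m}$. Hence
\[
X_K\le\|\beta\|_K^2\max_K|\beta|^{2m}\lesssim\ell^{-2m-1}+(\ell^{-2m-1}Y_K)^{1/2}.
\]
Sum over $K$ and use the Cauchy--Schwarz inequality.
\end{proof}

Lemmas~\ref{L4.2} and \ref{L4.3} give $Y\lesssim Z+(ZY)^{1/2}$, and therefore
\begin{equation}\label{4.3}
Z\asymp X+Y .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1.6}]
Either condition forces $\alpha_n\to0$; for the first, use Theorem~\ref{T1.4} and Rakhmanov's theorem. Let $e[a,b)$ and $\cE[a,b)$ be the sums over $a\le k<b$ of $e_v(\alpha_k,\dots,\alpha_{k+d})$ and $\cE_k$. Below, $n$ is large and dyadic.

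Choose a cutoff $\chi$ equal to $1$ on $[n,2n+d]$ and supported in $[3n/4,3n]$. Apply \eqref{2.4} to $\chi\alpha$. Since $e_v\ge0$, \eqref{4.3} and \eqref{4.2} give
\[
e[n,2n)\lesssim\cE[n/2,4n)+n^{-2m-1}.
\]
Multiplying by $n^\tau$ and summing proves one implication.

For the other, fix a large integer $N$ and let $\ell=\lfloor n/(10N)\rfloor$. There are intervals $K_-\subset[n/2,n)$ and $K_+\subset[3n,4n)$ of length $5\ell$, on each of which $\sum\cE_k\le\cE[n/2,4n)/N$. Let $\chi$ rise smoothly from $0$ to $1$ in the middle fifth of $K_-$, and fall back to $0$ in the middle fifth of $K_+$. By \eqref{4.3}, $\cE[n,2n)\lesssim Z(\chi\alpha)$.

Expand $Z(\chi\alpha)$ by \eqref{2.4}. The windows $[k,k+d]$ that miss both middle fifths contribute at most $e[n/2,4n)$. The others contribute at most $Z(\chi_-\chi\alpha)+Z(\chi_+\chi\alpha)$, where $\chi_\pm$ is a cutoff equal to $1$ on those windows and supported in the middle three fifths of $K_\pm$. By \eqref{4.3} and \eqref{4.2},
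\[
\cE[n,2n)\le Ce[n/2,4n)+CN^{-1}\cE[n/2,4n)+C_Nn^{-2m-1}.
\]
Thus $x_j=2^{\tau j}\cE[2^j,2^{j+1})$ satisfies
\[
x_j\le y_j+\epsilon(x_{j-1}+x_j+x_{j+1}),\qquad y\in\ell^1,
\]
where $\epsilon$ is as small as we like. Since $x_j=O(2^{(\tau+1)j})$, this inequality can be iterated indefinitely when $3\epsilon\,2^{\tau+1}<1$. We conclude that $\|x\|_1\le\|y\|_1/(1-3\epsilon)$.
\end{proof}

\section{Proof of Theorem~\ref{T1.3}}\label{S5}

Put $a_0=1$ and $V_n=|b_n|+|a_n-1|+|a_{n-1}-1|$. Let $f_0(x)=\sqrt{4-x^2}/2\pi$, and let $F$ be the convex function that vanishes on $[-2,2]$ and equals $\int_2^{|x|}\sqrt{y^2-4}\,dy$ elsewhere. When the essential spectrum is $[-2,2]$, the Killip--Simon sum rule \cite{KS} reads
\begin{equation}\label{5.1}
Q(J)+\Lambda(J)=\sum_n\bigl(\tfrac12b_n^2+a_n^2-1-2\log a_n\bigr),
\end{equation}
where $Q(J)=\int f_0\log(f_0/f)\,dx$ and $\Lambda(J)=\tr F(J)$. Each side of the theorem therefore implies $V\in\ell^2$, which we assume from now on. We also use the Lieb--Thirring bounds of Hundertmark--Simon \cite{HS},
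\begin{equation}\label{5.2}
\sum_j\kappa_j^{2p}\lesssim\sum_nV_n^{p+1/2},\qquad p=1,\ \tfrac32 .
\end{equation}

Let $J^{[n]}$ be obtained from $J$ by setting $a_k=1$ and $b_k=0$ for $k>n$. By \eqref{5.1}, condition \eqref{1.4} is equivalent to $\sum_n\Theta_n<\infty$, where
\begin{equation}\label{5.3}
\Theta_n=\bigl(Q(J)-Q(J^{[n]})\bigr)+\bigl(\Lambda(J)-\Lambda(J^{[n]})\bigr)\ge0 .
\end{equation}
Let $p_n$ be the orthonormal polynomials of $\gamma$, and let $\psi_j(k)=\gamma_j^{1/2}p_{k-1}(E_j)$ be the normalized eigenvectors. Put
\[
X_j=\sum_kk\,\psi_j(k)^2,\qquad N(\kappa)=\#\{j:\kappa_j>\kappa\}.
\]
Since $\sum_{i,j}\min(\kappa_i^2,\kappa_j^2)=\int N(\kappa)^2\,2\kappa\,d\kappa$,
\begin{equation}\label{5.4}
\sum_jj\kappa_j^2<\infty\iff\sum_{\kappa\le1\text{ dyadic}}\kappa^2N(\kappa)^2<\infty .
\end{equation}

Let $\nu$ be the even lift of $\gamma|_{[-2,2]}$ under $x=2\cos\theta$. Its density is $w=2\pi|\sin\theta|f(2\cos\theta)$, and $f_0\,dx$ lifts to $v\,d\lambda$ with $v=2\sin^2\theta$. By Lemma~\ref{L3.1}, conditions (i) and (ii) together are equivalent to \eqref{1.3} for $\nu$. The normalization of $\nu$ affects neither \eqref{1.3} nor $\Delta_n$.

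\begin{lemma}\label{L5.1}
Let $0\le\chi\le1$ be supported in an interval $K\subset\mathbb N$, with $|\delta\chi|\lesssim1/n$. If $J_K$ is the compression of $J$ to $K$, then
\[
\sum_jF(E_j)\|\chi\psi_j\|^2\le\Lambda(J_K)+C\rho_n,\qquad\rho_n=\sum_j\min(\kappa_j^3,\kappa_jn^{-2}).
\]
Moreover, $\sum_n\rho_n\lesssim\sum_j\kappa_j^2$.
\end{lemma}

\begin{proof}
The terms with $\kappa_j<1/n$ are covered by $F(E_j)\asymp\kappa_j^3$. For the others, convexity and the IMS localization formula give
\begin{align*}
\langle\chi\psi_j,F(J_K)\chi\psi_j\rangle&\ge F(E_j)\|\chi\psi_j\|^2+F'(E_j)\langle\chi\psi_j,(J-E_j)\chi\psi_j\rangle\\
&=F(E_j)\|\chi\psi_j\|^2-F'(E_j)\sum_ka_k(\delta\chi)_k^2\,\psi_j(k)\psi_j(k+1).
\end{align*}
The last term is $O(\kappa_jn^{-2})$, and the left sides add up to at most $\Lambda(J_K)$. The bound on $\sum\rho_n$ follows term by term.
\end{proof}

\begin{lemma}\label{L5.2}
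Assume \eqref{1.4}. For dyadic $\kappa\le1$ there are numbers $R(\kappa)\ge\log^2(2/\kappa)$, with $\sum\kappa^2R(\kappa)^2<\infty$, such that
\[
|p_k(x)|\le\exp\bigl(C(\kappa k+R(\kappa))\bigr)\qquad\text{for complex $x$ with }|x\mp2|\le128\kappa^2 .
\]
\end{lemma}

\begin{proof}
By symmetry, consider $x$ near $2$. With $u_k=p_{k-1}(x)$ and $y_k=a_{k-1}(u_k-u_{k-1})$, the recurrence becomes
\[
y_{k+1}=y_k+(x-b_k-a_k-a_{k-1})u_k,\qquad u_{k+1}=u_k+y_{k+1}/a_k .
\]
For any $\sigma>0$, one step increases $|y|+\sigma|u|$ by a factor of at most $\exp(C\sigma+C(V_k+\kappa^2)/\sigma)$.

Apply Lemma~\ref{L3.3} with $p=2$ to $n\sum_{n\le k<2n}V_k^2$, so that $\sum_{n\le k<2n}V_k\le s_n^{1/2}$. On the block $[n,2n)$ take $\sigma=\kappa+n^{-1/2}s_n^{1/4}$. The growth across the block is at most $\exp(C\kappa n+Cn^{1/2}s_n^{1/4})$. Each change of $\sigma$ costs a factor $C/\kappa$, and the logarithm of all these costs up to $k$ is $O(\kappa k+\log^2(2/\kappa))$.

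The numbers $n^{1/2}s_n^{1/4}$ increase geometrically, and they are at most $\kappa n$ for $n\ge n(\kappa)$. Their sum over dyadic $n\le k+1$ is therefore $O(\kappa k+\kappa n(\kappa))$. Take $R(\kappa)=\log^2(2/\kappa)+\kappa n(\kappa)$.
\end{proof}

\begin{proof}[Proof that \eqref{1.4} implies (i)--(iii)]
By H\"older's inequality $V\in\ell^{3/2}$, so $\sum\kappa_j^2<\infty$ by \eqref{5.2}.

\emph{Conditions (i) and (ii).} The a.c.\ density for $J^{[n]}$ is $f_0/t_n$, where
\[
t_n=p_n^2-xa_np_np_{n-1}+a_n^2p_{n-1}^2 .
\]
This is the standard Bernstein--Szeg\H o formula; see \cite[Chapter 13]{OPUC}. The polynomial $t_n$ is nonnegative on $[-2,2]$, and $\int t_n\,d\gamma=1$ by orthogonality. Using it as a competitor for $\nu$ gives
\[
\Delta_{2n}(\nu)\le\Theta_n+\Lambda(J^{[n]})-\Lambda(J)-\sum_j\gamma_jt_n(E_j).
\]
Completing the square shows that $-\gamma_jt_n(E_j)\le\kappa_j^2a_n|\psi_j(n)\psi_j(n+1)|$. This bound is summable over $j$ and $n$.

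Next, apply Lemma~\ref{L5.1} to $J^{[n]}$ with cutoffs satisfying $\chi_1^2+\chi_2^2=1$, supported in $[1,n]$ and $(n/2,\infty)$ respectively. By the min--max principle and \eqref{5.2},
\[
\Lambda(J^{[n]})\le\Lambda(J)+C\sum_{k\ge n/2}V_k^2+C\rho_n(J^{[n]}).
\]
If $J_0$ is the free matrix, then $J_0-V\le J^{[n]}\le J_0+V$. So $\rho_n(J^{[n]})\le\rho_n(J_0+V)+\rho_n(J_0-V)$, which is summable by \eqref{5.2}. Thus $\sum\Delta_n(\nu)<\infty$, and Theorem~\ref{T1.5} applies.

\emph{Condition (iii).} Use Lemma~\ref{L5.1} for $J$, with $\chi$ supported in $(n,\infty)$ and equal to $1$ on $[2n,\infty)$. Summing over $n$ and using \eqref{5.2}, we get
\begin{equation}\label{5.5}
\sum_j\kappa_j^3X_j<\infty .
\end{equation}

For dyadic $\kappa\le1$, consider the band of eigenvalues on one side of $[-2,2]$ with $\kappa<\kappa_j\le4\kappa$. Relabel them $E_1,\dots,E_N$, and put $X=X_1+\dots+X_N$ and $\rho_{ij}=|E_i-E_j|/(64\kappa^2)\le1/4$. The numbers $\det[\psi_j(k_l)]^2$, for $k_1<\dots<k_N$, form a probability distribution under which $\sum k_l$ has mean $X$.

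Pass to divided differences in $\det[p_{k_l-1}(E_j)]$, which extracts the Vandermonde determinant. By Cauchy's formula on the disk of Lemma~\ref{L5.2}, a divided difference of order $i$ is at most $2(64\kappa^2)^{-i}$ times the supremum on that disk. Hence
\[
\det[\psi_j(k_l)]^2\le(2N)^{2N}\prod_j\gamma_j\prod_{i\ne j}\rho_{ij}\,\exp\Bigl(C\kappa\sum_lk_l+CNR(\kappa)\Bigr).
\]
The event $\sum k_l\le2X$ has probability at least $1/2$. It contains at most $e^{2\kappa X}\kappa^{-N}$ tuples, because $\sum_{k\ge1}e^{-\kappa k}\le1/\kappa$. Taking logarithms gives
\[
\sum_j\log\frac1{\gamma_j}+\sum_{i\ne j}\log\frac1{\rho_{ij}}\lesssim\kappa X+N\bigl(R(\kappa)+\log N\bigr).
\]
The left side is at least $N(N-1)\log4$. We can thus absorb the last term and obtain
\[
N^2+\sum_j\log\frac1{\gamma_j}+\sum_{i\ne j}\log\frac1{\rho_{ij}}\lesssim\kappa X+R(\kappa)^2 .
\]
After multiplication by $\kappa^2$, the right side is summable over all bands, by \eqref{5.5} and Lemma~\ref{L5.2}.

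The bound on $N^2$, Young's convolution inequality and \eqref{5.4} give $\sum j\kappa_j^2<\infty$. The other two terms control the masses and the pairs on the same side with $\frac12\le\kappa_i/\kappa_j\le2$. Any remaining pair contributes $O(\min(\kappa_i^2,\kappa_j^2))$ to (iii), which is summable by \eqref{5.4}.
\end{proof}

For the converse we use polynomials that vanish at the outer eigenvalues. Given $0<\kappa\lesssim1$ and an integer $M\asymp1/\kappa$, define the Fej\'er polynomial
\[
K_M(2\cos\theta)=\Bigl(\frac{\sin(M\theta/2)}{M\sin(\theta/2)}\Bigr)^2 ,
\]
of degree $M-1$. On $[-2-\kappa^2,2+\kappa^2]$ it obeys $|K_M|\lesssim1$ and $|(2-x)K_M|\lesssim\kappa^2$. Also, $K_M\ge1$ for $x\ge2$. For each $i$ with $\kappa_i>\kappa$, put
\begin{equation}\label{5.6}
r_i(x)=\begin{cases}c\,\kappa_i^{-2}(E_i-x)K_M(x),&E_i>2,\\ c\,(x-E_i),&E_i<-2.\end{cases}
\end{equation}
For a small fixed $c>0$, we have $|r_i|\le1$ on $[-2-\kappa^2,2+\kappa^2]$. These polynomials are adapted to the edge $2$. The other edge is treated by the reflection $x\mapsto-x$.

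\begin{proof}[Proof that (i)--(iii) imply \eqref{1.4}]
We bound the two parts of \eqref{5.3} from above by summable sequences.

\emph{The eigenvalue part.} Fix $E_j>2$ and take $\kappa=\kappa_j/2$ in \eqref{5.6}. Let $p$ be the product of the $r_i$ with $i\ne j$ and the Chebyshev polynomial of degree $n$ for $[-2-\kappa^2,2+\kappa^2]$. Then $|p|\le1$ on $\supp\gamma\setminus\{E_j\}$. Since $|r_i(E_j)|\gtrsim\min(1,|E_i-E_j|/\kappa_j^2)$,
\[
\gamma_j|p(E_j)|^2\ge e^{c'n\kappa_j-CW_j},\qquad
W_j=N(\kappa_j/2)+\log\frac1{\gamma_j}+\sum_{i\ne j}\log^+\frac{\kappa_j^2}{|E_i-E_j|},
\]
for some $c'>0$. In $L^2(\gamma)$ the vector $\psi_j$ is $\gamma_j^{-1/2}\mathbf 1_{\{E_j\}}$. Approximating it by a multiple of $p$ gives
\[
\sum_{k>n+MN(\kappa)+1}\psi_j(k)^2\le e^{CW_j-c'n\kappa_j}.
\]
Hence $X_j\lesssim W_j/\kappa_j$. We have $\sum_j\kappa_j^2N(\kappa_j/2)\le4\sum_{i,j}\min(\kappa_i^2,\kappa_j^2)$, so (iii) implies \eqref{5.5}.

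Now $\Lambda(J^{[n]})\ge\Lambda(J_{[1,n]})$. Lemma~\ref{L5.1}, with $\chi=1$ on $[1,n/2]$, gives
\[
\Lambda(J)-\Lambda(J^{[n]})\lesssim\sum_j\kappa_j^3\sum_{k>n/2}\psi_j(k)^2+\rho_n .
\]
The right side is summable by \eqref{5.5}.

\emph{The continuous part.} For a polynomial $t\ge0$ on $\mathbb R$ and a function $u\ge0$ on $(-2,2)$, let
\[
\cD(t,u)=\int_{\mathbb R}t\,d\gamma-\int u\Bigl(1+\log\frac{tf}u\Bigr)dx .
\]
This is the functional $D$ in another variable. The spectral measures of $J$ and $J^{[n]}$ have equal moments up to order $2n$, and the corresponding functional for $J^{[n]}$ is nonnegative. Therefore
\begin{equation}\label{5.7}
Q(J)-Q(J^{[n]})\le\cD(t,f_0)\qquad\text{whenever }\deg t\le2n .
\end{equation}

Split $f_0=\sum_I\chi_If_0$, using the Whitney arcs in $0<\theta<\pi$. Fix $I$ and write $\xi=\xi_I$. By reflection, assume $\theta_I\le\pi/2$. In \eqref{5.6} take $\kappa=\xi$ and $M=\lceil1/\theta_I\rceil$, and let $\Omega=\prod_{\kappa_i>\xi}r_i$. The measure $\Omega^2\gamma$ has mass at most $1$ and is supported in $[-2-\xi^2,2+\xi^2]$. On $20I$ we have $M\theta\le\pi$, so $K_M\asymp1$ there, and
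\[
|\log\Omega|\lesssim N(\xi),\qquad|\partial_\theta\log\Omega|\lesssim N(\xi)/\xi .
\]

Transfer $\Omega^2\gamma$ to the upper semicircle by $x=(2+\xi^2)\cos\phi$. On $20I$, the map $\theta\mapsto\phi$ is smooth at scale $\xi$ and has derivative $1+O(c_0^2)$. Let $I'$ be the arc centered at $\phi(\theta_I)$ with half-length $3\xi/2$. Then $2I'$ contains the image of $2I$, and $10I'$ lies in the image of $20I$. By (i), the transferred measure is absolutely continuous on $10I'$. The logarithm $L'$ of its density obeys
\[
\cN(L';10I')\lesssim\cN(\log w;20I)+N(\xi)^2+1 .
\]

Apply the second part of Lemma~\ref{L3.2}, with $u\,d\lambda$ the transfer of $v_I^{-1}\chi_If_0\,dx$. It provides polynomials $T_n$. Define
\[
t_{n,I}(x)=v_I\,\Omega(x)^2\,T_{n-MN(\xi)}\bigl(x/(2+\xi^2)\bigr)\qquad\text{for }n>M(N(\xi)+1),
\]
and put $t_{n,I}=v_I\xi$ for smaller $n$. These polynomials are nonnegative on $\mathbb R$ and have degree at most $2n$. Lemma~\ref{L3.2}, together with \eqref{3.1} for the constant terms, gives
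\[
\sum_n\cD(t_{n,I},\chi_If_0)\lesssim v_I\bigl(\cN(\log w;20I)+N(\xi_I)^2+\xi_I^{-1}\bigr).
\]
Since $v_I\asymp\xi_I^2$, the right side is summable over $I$ by (ii), Lemma~\ref{L3.1} and \eqref{5.4}.

For each $n$, only finitely many $t_{n,I}$ are nonconstant, so $t=\sum_It_{n,I}$ is admissible in \eqref{5.7}. By subadditivity, the first part of \eqref{5.3} has a summable upper bound. Hence $\sum\Theta_n<\infty$, which is \eqref{1.4}.
\end{proof}

\end{document}
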